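\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hQ}{\widehat{\C Q}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\tr}{\operatorname{tr}}

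\title{Convergent mirror construction for Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Lau and Tan showed that a formal change of coordinates turns the Maurer--Cartan equation of a framed plumbing of two-spheres into the complex moment map equation. We prove that, for every graph, this change can be chosen with an arbitrarily large radius of convergence over $\C$, in all ranks and at all moment map levels at once. As a result, every relatively compact open subset of a Nakajima quiver variety embeds openly in a moduli stack of framed branes, and Floer complexes become Nakajima's monads. The embedding extends across the resonance locus of the Riemann--Hilbert correspondence.

We also show that no homogeneous coordinate change embeds the entire quiver varieties, and that $\pi$ is the sharp spectral bound for its convergence when the graph properly contains a cycle. Finally, an algebraic coordinate change exists for the unframed immersion exactly when the graph is of ADE or affine ADE type.
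\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nakajima quiver varieties \cite{Nak94} grew out of the description of instantons by linear data \cite{ADHM78}. They are moduli spaces of representations of a framed double quiver that satisfy the complex moment map equation
\[
\mu_v:=\sum_{t(a)=v}\epsilon(a)\,x_{\bar a}x_a=\lambda_v
\]
at each unframed vertex $v$. For the ADHM quiver at level zero, this is $xy-yx+ij=0$.

Hu, Lau and Tan \cite{HLT24} found this equation in Lagrangian Floer theory. Given a graph $D$, they consider the union $\bL$ of the core spheres of the plumbing along $D$, and adjoin cotangent fibers to obtain a framed immersion $\bL^\fr$. Their main theorem \cite[Theorem 1.4]{HLT24} states that the obstruction to deforming $\bL^\fr$ becomes $\mu$ after a change of coordinates. In this sense the Maurer--Cartan space is a Nakajima quiver variety. The localized mirror functor of \cite{CHL21} then produces monads \cite[Theorem 1.5]{HLT24}. Lau and Tan \cite{LT26} went on to construct Hecke correspondences, and Hong, Lau and Tan \cite{HoLT26} reached nonzero levels $\lambda$ by bulk deformation.

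The coordinate change in these works is an infinite series. It is evaluated formally, or over the Novikov ring when each $x_{\bar a}x_a$ has positive valuation. It therefore does not attach a brane to a general complex point of the quiver variety. As \cite{HoLT26} points out, having polynomial relations does not show that the coordinate change, or the mirror functor, is convergent or algebraic. We address both questions.

We compute Floer theory through the wrapped Fukaya category, which is known explicitly \cite{EL19,KL24}; see Section \ref{sec:floer}. The Maurer--Cartan equation with multiplicative bulk parameter $q$ is then
\[
W_v:=\prod_{t(a)=v}T_a=q_v,\qquad T_a:=(1+x_{\bar a}x_a)^{\epsilon(a)},
\]
and all coefficients of the mirror functor are polynomials in $x_a$ and $T_a^{\pm1}$. A coordinate change has the form $\Phi(x_a)=x_a+(\text{longer paths})$. It is \emph{normalizing} if it turns the relations $W_v=1$ into $\mu_v=0$. It is \emph{homogeneous} if each path in $\Phi(x_a)$ is homotopic to $a$ in the graph. The substitution used in \cite{HLT24} is homogeneous, and on a tree every coordinate change is.

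\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:functor}]\label{thm:i1}
Let $D$ be any finite graph with any framing, and let $R>0$. There is a homogeneous normalizing coordinate change $\Phi$ such that $\Phi(x_a)$ and $\Phi(T_a^{\pm1})$, and hence all coefficients of the mirror functor, converge absolutely whenever all arrows have norm at most $R$. For every $\lambda$, it carries the solutions of $\mu_v=\lambda_v$ in this range to solutions of $W_v=e^{\lambda_v}$.
\end{thm}

The change $\Phi$ depends on $R$, but not on the ranks or on $\lambda$. The resulting family of branes is complete and has no repetitions.

\begin{thm}[Theorem \ref{thm:embed} and Corollary \ref{cor:nak}]\label{thm:i2}
Let $\mathfrak M$ be the Nakajima variety of stable framed representations of rank $(\vec v,\vec w)$, for any graph, level $\lambda$ and stability condition. Frame the $v$-th sphere by $w_v$ cotangent fibers of rank one. Then every relatively compact open subset of $\mathfrak M$ has a holomorphic open embedding into the moduli stack of framed branes with parameter $e^\lambda$. Under this embedding, Nakajima's monad is isomorphic to the Floer complex.
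\end{thm}

With a single fiber of rank $w_v$, as in \cite{HLT24}, we still obtain a map on the whole subset. It is an open embedding where the spectrum of each $j_vi_v$ stays in a fixed horizontal strip of height $2\pi$.

One would like to have a single coordinate change with $R=\infty$ that embeds the entire quiver varieties. For homogeneous changes this is false.

\begin{thm}[Theorems \ref{thm:sharp} and \ref{thm:noglobal}]\label{thm:i3}
Let $D$ be connected, with one framing fiber at each vertex.
\begin{enumerate}
\item If $D$ has an edge, no homogeneous normalizing change converges on the whole zero level and is injective on all the quiver varieties.
\item If $D$ contains a cycle, as in the ADHM case, no such change converges on the whole zero level.
\item Suppose that $D$ properly contains a cycle. There is such a change converging wherever all $x_{\bar a}x_a$ have spectral radius less than $r$ if and only if $r\le\pi$. This also holds without framing.
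\end{enumerate}
\end{thm}

Algebraicity singles out the immersions that are called semi-positive definite in \cite{HLT24}.

\begin{thm}[Theorem \ref{thm:alg}]
For connected $D$, the immersion $\bL$ has a normalizing coordinate change given by algebraic noncommutative series if and only if $D$ is of ADE or affine ADE type.
\end{thm}

\begin{rem}
The relations $W_v=q_v$ define the multiplicative preprojective algebra of Crawley-Boevey and Shaw \cite{CBS06}, which also governs microlocal sheaves on nodal curves \cite{BK16}. Yamakawa \cite[Corollary 3.11]{Yam08} identified additive and multiplicative quiver varieties analytically near their nilpotent loci. Kaplan and Schedler \cite[Theorem 5.4]{KS23} compared formal neighborhoods at other points.

The closest earlier result is the monodromy functor of Crawley-Boevey \cite{CB13}, which places a Fuchsian system on each sphere. It requires the residues to be non-resonant: in our normalization, the eigenvalues of $x_{\bar a}x_a$ must not differ by nonzero multiples of $2\pi\sqrt{-1}$. It gives Theorem \ref{thm:i1} for $R<\sqrt\pi$, and the existence statement in Theorem \ref{thm:i3}(3) is essentially his. Our construction starts from his idea. To pass through resonance, we use Gamma factors at the nodes, add small poles of higher order, and restore the moment map by a Newton iteration.
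\end{rem}

Some questions remain open. We do not exclude everywhere convergent changes that are inhomogeneous, or that are non-injective on a framed tree. For a framed cycle we only locate the optimal $r$ between $\pi$ and $4$. As in \cite{HLT24}, stability is read in the normalized coordinates, and we do not compare it with King stability for the multiplicative relations.

\subsection*{Notations}
We work over $\C$ and put $\varpi:=2\pi\sqrt{-1}$. Graphs are finite and may have loops and multiple edges. A loop counts as a cycle. An arrow $a$ goes from $t(a)$ to $h(a)$, its reverse is $\bar a$, and paths compose from right to left. The trivial path at $v$ is $e_v$, also written $1$ when $v$ is clear.

\section{Review of localized mirrors and monodromy}

\subsection{Floer theory of a framed plumbing}\label{sec:floer}
Let $D$ have vertex set $I$. Let $\bF$ be a finite, possibly empty, collection of disjoint cotangent fibers in the plumbing along $D$, and put $\bL^\fr=\bL\cup\bF$. Its intersection graph $D^\fr$ is $D$ with one pendant framing vertex for each fiber. Let $Q$ be the double quiver of $D^\fr$, and fix signs with $\epsilon(\bar a)=-\epsilon(a)$. The arrows to and from a framing vertex are written $j_v$ and $i_v$, with $\epsilon(j_v)=1$.

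Put $r_a:=\epsilon(a)x_{\bar a}x_a$. We define $\mu_v=\sum_{t(a)=v}r_a$ and $W_v=\prod_{t(a)=v}T_a$ at every vertex of $Q$, although relations are imposed only for $v\in I$. Our arguments apply to any fixed order of the factors.

\begin{thm}[{\cite{EL19}, \cite[Theorem 1.1]{KL24}}]
Plumb along $D^\fr$ the cotangent bundles of spheres, for $v\in I$, and of discs, for the framing vertices. With the standard signs and grading, the wrapped Fukaya category is generated by the cocores. For a suitable order of the factors, their endomorphism algebra is
\[
\cB=\C Q\big[(1+x_{\bar a}x_a)^{-1}\big]\langle t_v: v\in I\rangle,\qquad \deg x_a=0,\quad \deg t_v=-1,\quad dt_v=W_v-e_v.
\]
\end{thm}

To obtain this form from \cite{KL24}, multiply each generator of degree $-1$ by a unit. At a disc, that generator cancels against the loop around the puncture.

Each component of $\bL^\fr$ meets its own cocore once and misses the others. Thus $\bL^\fr$ corresponds to the module $\Bbbk=\bigoplus_v\C e_v$ on which the arrows act by zero, and we take $\mathrm{RHom}_\cB(\Bbbk,\Bbbk)$ as its Floer algebra. The standard minimal model has the same generators as in \cite{HLT24}: the units, a generator $\mathsf X_a$ of degree one for each arrow, and a generator $P_v$ of degree two for each $v\in I$. Its operations are the Taylor coefficients of $dt_v$. For $\bb=\sum x_a\mathsf X_a$, this means
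\[
m_0^{\bb}=\sum_{v\in I}(W_v-e_v)P_v .
\]
The deformation space $\A^\fr$ is the quotient of the length completion $\hQ$ by the closed ideal of these coefficients. On twisted complexes of cocores, the localized mirror functor is base change along $\cB\to\A^\fr$.

\begin{rem}
The Morse model of \cite{HLT24} has structure constants that depend on Kuranishi perturbations. Since any formal substitution gives an $A_\infty$-isomorphic model, convergence has to be measured against something fixed. We use the mirror functor on the wrapped category. All statements below refer to the model just described, and no comparison of perturbation schemes is used.
\end{rem}

A multiplicative bulk parameter $q\in(\C^\times)^I$ replaces $dt_v$ by $W_v-q_ve_v$, as in \cite{EL19}. By a \emph{brane with parameter $q$} we mean a finite-dimensional representation of $Q$ on which all $1+x_{\bar a}x_a$ are invertible and $W_v=q_v$ for $v\in I$. The moduli stack of framed branes is the quotient of the space of these representations by the gauge group $\GL(\vec v)$ of the unframed vertices.

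With the framing held fixed, the Floer complex of two branes $M,N$ is
\begin{equation}\label{eq:complex}
\bigoplus_{v\in I}\Hom(M_v,N_v)\longrightarrow\bigoplus_a\Hom(M_{t(a)},N_{h(a)})\longrightarrow\bigoplus_{v\in I}\Hom(M_v,N_v).
\end{equation}
The first map is the commutator with the arrows. The second is the $\Hom(M,N)$-block of the derivative of $(W_v)$ at $M\oplus N$. Adding the framing summands in degree zero gives $\mathrm{RHom}_\cB(M,N)$. For solutions of the moment map equation, the complex \eqref{eq:complex} with $\mu_v$ in place of $W_v$ is Nakajima's monad \cite{Nak98}.

\subsection{Coordinate changes}
\begin{defn}
A \emph{coordinate change} is a continuous automorphism $\Phi$ of $\hQ$ that fixes every $e_v$ and satisfies $\Phi(x_a)=x_a+(\text{longer paths})$. It is \emph{normalizing} if it maps the closed ideal generated by $\{W_v-e_v\}_{v\in I}$ onto the one generated by $\{\mu_v\}_{v\in I}$. It is \emph{homogeneous} if every path in $\Phi(x_a)$ is homotopic to $a$, that is, reduces to $x_a$ by deleting subwords $x_{\bar b}x_b$.
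\end{defn}

Homogeneous changes form a group. For $s>0$, let $B_s\subset\hQ$ be the Banach algebra of series for which
\[
\Big\|\sum_p c_p\,p\Big\|_s:=\sum_p|c_p|\,s^{\operatorname{length}(p)}
\]
is finite. Its elements can be evaluated on any operators of norm at most $s$.

We write $f\equiv g$ if, in each length, $f-g$ is a sum of commutators. Coordinate changes preserve this relation. The Baker--Campbell--Hausdorff formula gives $\log W_v\equiv\sum_{t(a)=v}\log T_a$, and $\log T_a\equiv-\log T_{\bar a}$. Summing over all vertices of $Q$, we get
\begin{equation}\label{eq:trace}
\sum_v\log W_v\equiv0,\qquad\text{and likewise}\qquad \mu:=\sum_v\mu_v\equiv0 .
\end{equation}

\subsection{Regular singular points}
An element of a finite-dimensional algebra is \emph{non-resonant} if no two of its eigenvalues differ by a nonzero element of $\varpi\Z$. The following is the method of Frobenius; see \cite[Chapter II]{Was65}.

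\begin{lem}\label{lem:frob}
Let $A(z)=\sum_{k\ge0}A_kz^k$ be holomorphic on a disc, with values in a finite-dimensional algebra and with $A_0$ non-resonant. Then $\varpi zF'=A(z)F$ has a unique solution $H(z)z^{A_0/\varpi}$ with $H$ holomorphic and invertible and $H(0)=1$. Its coefficients satisfy $(\varpi k-\operatorname{ad}A_0)H_k=\sum_{l=1}^kA_lH_{k-l}$, and it depends holomorphically on parameters.
\end{lem}

We mostly apply this at infinity. Let $A(z)=\nu/z+O(z^{-2})$ be holomorphic for $|z|\ge z_0$, with $\nu$ non-resonant. The monodromy of $\varpi F'=AF$ along $|z|=z_0$, based at $z_0$, is
\begin{equation}\label{eq:infty}
C\,e^{\nu}\,C^{-1},\qquad C=H(1/z_0)\,z_0^{\nu/\varpi}.
\end{equation}
The lemma and this formula also hold in $e_v\hQ e_v$ when the coefficients have no constant term, by passing to the finite-dimensional quotients.

\section{Coordinate changes with large radius of convergence}

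In this section framing vertices play no special role, so $Q$ can be any double quiver.

\begin{thm}\label{thm:main}
For every $R>0$ there is a homogeneous coordinate change $\Phi$ with the following properties.
\begin{enumerate}
\item $\Phi(x_a)$ and $\Phi(T_a^{\pm1})$ lie in $B_R$ for every arrow $a$.
\item For every vertex $v$, $\Phi(W_v)$ is the monodromy, along a circle enclosing all finite poles, of an equation $\varpi F'=A_v(z)F$. Here $A_v(z)=\mu_v/z+O(z^{-2})$ is rational, and its coefficients are series of null-homotopic paths in $e_vB_Re_v$.
\end{enumerate}
\end{thm}

We fix $s>R$ throughout the proof.

\subsection{Local model at a node}
Let $\gamma(u):=1/\Gamma(1-u/\varpi)$. This entire function has $\gamma(0)=1$ and vanishes exactly on $\varpi\Z_{>0}$. The reflection formula gives $\gamma(u)\gamma(-u)=\sinh(u/2)/(u/2)$. Factorizations of this kind are familiar from the Fourier transform of regular $\mathcal D$-modules \cite{Mal91}. Put
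\[
X_a^0:=x_a\,\gamma(r_a)\,e^{x_{\bar a}x_a/4}\in B_s .
\]
Since $x_{\bar a}r_{\bar a}=-r_ax_{\bar a}$, we have $X^0_{\bar a}X^0_a=e^{x_{\bar a}x_a}-1$. Hence
\begin{equation}\label{eq:node}
(1+X^0_{\bar a}X^0_a)^{\epsilon(a)}=e^{r_a}.
\end{equation}
The right side is the monodromy of a simple pole with residue $r_a$. We now show that any first-order error in \eqref{eq:node} can be absorbed by varying $X^0_a$ and adding polar terms.

Let $H_a\subset B_s$ be the closed span of the null-homotopic paths at $t(a)$ of length at least $4$. Let $Z_a\subset B_s$ be the closed span of the paths homotopic to $a$ of length at least $5$. Fix an integer $\ell\ge(s^2+1)/\pi$.

\begin{lem}\label{lem:onto}
For $\xi=(\xi_{a,k})\in\bigoplus_aH_a^{\oplus(\ell+1)}$, where $0\le k\le\ell$, let $h_a(\xi)=F(1)$ be defined by
\begin{equation}\label{eq:circle}
\frac{dF}{d\theta}=\Big(r_a+\sum_{k=0}^\ell\xi_{a,k}e^{-\varpi k\theta}\Big)F,\qquad F(0)=e_{t(a)} .
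\end{equation}
For small $\zeta=(\zeta_a)\in\bigoplus_aZ_a$ put $X_a=X_a^0+\zeta_a$. Then the map
\[
(\xi,\zeta)\longmapsto\Big(h_a(\xi)-(1+X_{\bar a}X_a)^{\epsilon(a)}\Big)_a\in\bigoplus_aH_a
\]
vanishes at the origin, and its derivative there is surjective.
\end{lem}

\begin{proof}
Both terms differ from $e^{r_a}$ by an element of $H_a$ that vanishes at the origin. The derivative is a direct sum over edges. So fix $a$ with $\epsilon(a)=1$, and write $x=x_a$, $y=x_{\bar a}$, $X=X_a^0$, $Y=X^0_{\bar a}$.

Let $\cO$ be the ring of holomorphic functions on the bidisc $|u_1|,|u_2|<s^2+1$. On each of $H_a,H_{\bar a},Z_a,Z_{\bar a}$, let $u_1$ act by left multiplication and $u_2$ by right multiplication, using the following elements:
\[
\begin{array}{c|cccc}
 &H_a&H_{\bar a}&Z_a&Z_{\bar a}\\\hline
u_1&yx&xy&xy&yx\\
u_2&yx&xy&yx&xy
\end{array}
\]
These operators commute and have norm at most $s^2$, so all four spaces are $\cO$-modules. Put
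\[
\phi_k(u_1,u_2):=\int_0^1e^{(1-\theta)u_1+\theta u_2-\varpi k\theta}\,d\theta .
\]
By variation of constants, the derivative is the $\cO$-linear map to $H_a\oplus H_{\bar a}$ with components
\begin{gather*}
\sum_k\phi_k(u_1,u_2)\,\xi_{a,k}-(\zeta_{\bar a}X+Y\zeta_a),\\
\sum_k\phi_k(-u_1,-u_2)\,\xi_{\bar a,k}+e^{-u_1-u_2}(\zeta_aY+X\zeta_{\bar a}).
\end{gather*}
Let $\cI$ be its image. We will use that finitely many elements of $\cO$ without a common zero generate the unit ideal, by Cartan's Theorem B.

Let $\mathfrak a_\pm$ be the ideal generated by $\phi_k(\pm u_1,\pm u_2)$ for $0\le k\le\ell$. The function $\phi_0$ vanishes only where $u_1-u_2=\varpi m$ for a nonzero integer $m$, and $|m|\le\ell$ on the bidisc. Where $u_1-u_2=-\varpi k$ we have $\phi_k=e^{u_1}\ne0$. Therefore
\begin{equation}\label{eq:zeros}
u_1-u_2\in\pm\varpi\Z_{>0}\quad\text{on the zero set of }\mathfrak a_\pm .
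\end{equation}
In particular, $1=f_++f_-$ with $f_\pm\in\mathfrak a_\pm$. The image contains $\mathfrak a_+H_a\oplus\mathfrak a_-H_{\bar a}$. If $(b,b')\in\cI$, then
\[
(b,0)=f_-\cdot(b,b')+(f_+b,-f_-b')\in\cI .
\]
So $\cI$ is the direct sum of its two projections, and it suffices to show that each projection is onto.

For $b\in H_a$, the variations $\zeta_a=xb$ and $\zeta_{\bar a}=by$ give
\[
Yxb=u_1\gamma(-u_1)e^{u_1/4}\cdot b,\qquad byX=u_2\gamma(u_2)e^{u_2/4}\cdot b .
\]
At a common zero of these two functions, $u_1\in\varpi\Z_{\le0}$ and $u_2\in\varpi\Z_{\ge0}$, so $u_1-u_2\in\varpi\Z_{\le0}$. By \eqref{eq:zeros}, they generate the unit ideal together with $\mathfrak a_+$. Thus the first projection is $H_a$.

For $b\in H_{\bar a}$, the variations $\zeta_{\bar a}=yb$ and $\zeta_a=bx$ give
\[
Xyb=u_1\gamma(u_1)e^{u_1/4}\cdot b,\qquad bxY=u_2\gamma(-u_2)e^{u_2/4}\cdot b .
\]
Now a common zero has $u_1-u_2\in\varpi\Z_{\ge0}$, so it is not a zero of $\mathfrak a_-$. Thus the second projection is $H_{\bar a}$.
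\end{proof}

\subsection{Gluing along the spheres}
\begin{prop}\label{prop:glue}
For every $\eta>0$ there is a homogeneous coordinate change $\Theta$ that satisfies Theorem \ref{thm:main} with $s$ in place of $R$, and with $\mu_v+\Delta_v$ in place of $\mu_v$. Here $\Delta=\sum_v\Delta_v$ is a series of null-homotopic paths of length at least $4$, with $\|\Delta\|_s<\eta$ and $\Delta\equiv0$.
\end{prop}

\begin{proof}
For each vertex $v$ choose distinct points $p_a\in\C$, indexed by the arrows with $t(a)=v$. Choose a real base point $z_0>\max|p_a|$. For small $\delta$, consider
\begin{equation}\label{eq:ode}
\varpi\frac{dF}{dz}=\sum_{t(a)=v}\Big(\frac{r_a}{z-p_a}+\sum_{k=0}^\ell\frac{\delta^k\,\xi_{a,k}}{(z-p_a)^{k+1}}\Big)F .
\end{equation}
On the circle $z=p_a+\delta e^{\varpi\theta}$, this becomes \eqref{eq:circle} plus a term coming from the other poles. That term is holomorphic in $(\xi,\delta)$ and vanishes at $\delta=0$. So the transport $h_a(\xi,\delta)$ around the circle is holomorphic near $(0,0)$, and $h_a(\xi,0)=h_a(\xi)$.

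The component of $h_a(\xi,\delta)$ of length two is $r_a$, by the residue theorem. Null-homotopic paths have even length, so $h_a(\xi,\delta)-e^{r_a}\in H_a$. We therefore have a holomorphic map of Banach spaces
\[
(\xi,\zeta,\delta)\longmapsto\Big(\big(h_a(\xi,\delta)-(1+X_{\bar a}X_a)^{\epsilon(a)}\big)_a,\ \delta\Big)\in\bigoplus_aH_a\oplus\C .
\]
Its derivative at the origin is surjective by Lemma \ref{lem:onto}. By the Lyusternik--Graves theorem \cite{Gra50}, it maps every neighborhood of the origin onto a neighborhood of the origin. Hence there are arbitrarily small $\xi$, $\zeta$ and $\delta>0$ such that
\[
h_a(\xi,\delta)=(1+X_{\bar a}X_a)^{\epsilon(a)}\qquad\text{for all }a.
\]

Join the points $p_a+\delta$ to $z_0$ by paths, chosen so that the resulting loops, multiplied in the order used in $W_v$, give the circle $|z|=z_0$. Let $g_a\in e_vB_se_v$ be the transport of \eqref{eq:ode} from $p_a+\delta$ to $z_0$. It is invertible, consists of null-homotopic paths, and has constant term $e_v$. Define
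\[
\Theta(x_a):=g_{\bar a}\,X_a\,g_a^{-1}.
\]
This is a homogeneous coordinate change, and $\Theta(T_a)=g_ah_a(\xi,\delta)g_a^{-1}$ is invertible in $e_vB_se_v$. Thus $\Theta(W_v)$ is the monodromy of \eqref{eq:ode} along $|z|=z_0$.

The coefficient of $1/z$ at infinity is $\mu_v+\Delta_v$, where $\Delta_v=\sum_{t(a)=v}\xi_{a,0}$ is as small as we wish. By \eqref{eq:infty} in $e_v\hQ e_v$, the element $\log\Theta(W_v)$ is conjugate to $\mu_v+\Delta_v$. Now \eqref{eq:trace} gives $\Delta\equiv0$.
\end{proof}

\subsection{Restoring the moment map}
For formal series, the next lemma is a known normal form; compare \cite{VdB15}. We obtain the estimate by the usual Newton scheme with shrinking radii.

\begin{lem}\label{lem:newton}
Let $\Delta\equiv0$ be a series of null-homotopic paths of length at least $4$, with $\|\Delta\|_s\le(s-R)^2/128$. There is a homogeneous coordinate change $\Psi$ with $\Psi(\mu+\Delta)=\mu$ and $\|\Psi(x_a)\|_R\le s$ for all $a$.
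\end{lem}

\begin{proof}
We first describe one step. Let $\tau$ rotate closed paths, $\tau(x_ap)=px_a$. It preserves norms and null-homotopy. Let $\Delta_n$ be the component of length $n$. Since $\Delta\equiv0$, we have $\sum_{k=0}^{n-1}\tau^k\Delta_n=0$. Hence $\Delta_n=(1-\tau)S_n$, where
\[
S_n=\frac1n\sum_{k=1}^{n-1}(1+\tau+\dots+\tau^{k-1})\Delta_n,\qquad \|S_n\|_1\le n\|\Delta_n\|_1 .
\]
Write $\sum_nS_n=\sum_a\epsilon(a)x_a\chi_{\bar a}$, and define a homogeneous coordinate change by $\psi(x_a)=x_a+\chi_a$. The part of $\psi(\mu)$ that is linear in $\chi$ equals $\sum_a\epsilon(a)(\chi_{\bar a}x_a-x_a\chi_{\bar a})=-\Delta$. So $\psi(\mu+\Delta)=\mu+\Delta'$, with
\[
\Delta'=\sum_a\epsilon(a)\chi_{\bar a}\chi_a+\psi(\Delta)-\Delta .
\]
Again $\Delta'\equiv0$. If $\Delta$ starts in length $n\ge4$, then $\chi$ starts in length at least $n-1$, and $\Delta'$ in length at least $2n-2$.

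Let $0<2\sigma<\rho$, put $\kappa=\|\Delta\|_\rho/\sigma$, and suppose that $\kappa\le\sigma$. The inequality $n\sigma(\rho-\sigma)^{n-1}\le\rho^n$ gives $\sum_a\|\chi_a\|_{\rho-\sigma}\le\kappa$. Hence $\|\psi(x_a)\|_{\rho-2\sigma}\le\rho-\sigma$, and $\psi:B_\rho\to B_{\rho-2\sigma}$ has norm at most one. For a path $p$ of length $n$, telescoping gives
\[
\|\psi(p)-p\|_{\rho-2\sigma}\le n(\rho-\sigma)^{n-1}\kappa\le\rho^n\kappa/\sigma .
\]
It follows that $\|\Delta'\|_{\rho-2\sigma}\le2\kappa^2$.

Now iterate, with $\rho_0=s$, $\sigma_m=2^{-m}(s-R)/4$ and $\rho_{m+1}=\rho_m-2\sigma_m>R$. Let $\Delta^{(m)}$ be the $m$-th error, and put $\eta_m=\|\Delta^{(m)}\|_{\rho_m}/\sigma_m^2$. We have shown that $\eta_m\le1$ implies $\eta_{m+1}\le8\eta_m^2$. Since $\eta_0\le1/8$, all $\eta_m$ are at most $1/8$.

The composites $\psi_m\circ\dots\circ\psi_0$ thus have norm at most one from $B_s$ to $B_R$. They stabilize in each length. Their limit $\Psi$ satisfies the same bound, and $\Psi(\mu+\Delta)=\mu$.
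\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Theta$ from Proposition \ref{prop:glue} with $\eta=(s-R)^2/128$, take $\Psi$ from Lemma \ref{lem:newton}, and put $\Phi=\Psi\circ\Theta$. The map $\Psi:B_s\to B_R$ is a bounded algebra homomorphism, which gives (1). It commutes with solving linear differential equations, and it sends $\mu_v+\Delta_v$ to $\mu_v$. Applying it to \eqref{eq:ode} gives (2).
\end{proof}

\begin{cor}\label{cor:functor}
The change $\Phi$ is normalizing. For every $\lambda\in\C^I$, it satisfies $\Phi(W_v)=e^{\lambda_v}e_v$ for $v\in I$ in the Banach algebra
\[
\Pi^\lambda_R:=B_R\big/\,\overline{(\mu_v-\lambda_ve_v:v\in I)} .
\]
Base change along $\Phi$ therefore defines the mirror functor with parameter $q=e^\lambda$, with values in perfect complexes over $\Pi_R^\lambda$.
\end{cor}

\begin{proof}
By \eqref{eq:infty}, we have $\Phi(W_v)-e_v=C_v(e^{\mu_v}-e_v)C_v^{-1}$ in $e_v\hQ e_v$. This differs from $\mu_v$ by unit factors, so $\Phi$ is normalizing. Over $\Pi^\lambda_R$, the substitution $F=z^{\lambda_v/\varpi}G$ makes the equation in Theorem \ref{thm:main}(2) regular at infinity. Its monodromy is thus $e^{\lambda_v}$. Finally, send $t_v$ to zero.
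\end{proof}

\begin{rem}
The same $\Phi$ is normalizing on the Novikov completion used in \cite{HLT24}. That completion is defined by the Gauss norms with $|x_a|\le1$ and $c:=\max|x_{\bar a}x_a|<1$. A path of length $2k+1$ homotopic to $a$ has norm at most $c^k|x_a|$, and a null-homotopic path of length $2k$ has norm at most $c^k$. So $\Phi^{\pm1}$ and the unit factors above all converge there.
\end{rem}

\section{Nakajima quiver varieties as open families of branes}

\subsection{Open embedding and monadic complexes}
For a dimension vector $\vec d$, let $U_R\subset\Rep(Q,\vec d)$ consist of the representations admitting Hermitian metrics in which all arrows have norm less than $R$. These sets are open, $\GL(\vec d)$-invariant and closed under direct sums. They exhaust $\Rep(Q,\vec d)$ as $R$ grows.

Evaluating the series of Theorem \ref{thm:main} gives a holomorphic map $\Phi:U_R\to\Rep(Q,\vec d)$. It is equivariant and compatible with direct sums. For every vertex $v$ of $Q$, fix an open horizontal strip $\Sigma_v\subset\C$ of height $2\pi$. Let $U\subset U_R$ be the open set where the spectrum of each $\mu_v$ lies in $\Sigma_v$. No condition is placed on the individual $x_{\bar a}x_a$.

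\begin{thm}\label{thm:embed}
Let $Q$ be any double quiver, let $I$ be any subset of its vertices, and let $\lambda_v\in\Sigma_v$ for $v\in I$.
\begin{enumerate}
\item $\Hom(\Phi M,\Phi N)=\Hom(M,N)$ for all $M,N\in U$, of any dimensions.
\item $\Phi$ maps $U$ biholomorphically onto an invariant open set. It identifies the analytic subspaces $\{\mu_v=\lambda_v\}_{v\in I}$ and $\{W_v=e^{\lambda_v}\}_{v\in I}$ of these two sets.
\item If $M,N\in U$ lie on this level, their monad is isomorphic to the Floer complex of $\Phi M$ and $\Phi N$. The isomorphism is holomorphic in $(M,N)$.
\end{enumerate}
\end{thm}

\begin{proof}
On $U$ each $\mu_v$ is non-resonant. By \eqref{eq:infty}, there is a holomorphic equivariant map $C:U\to\GL(\vec d)$ with
\begin{equation}\label{eq:conj}
W_v\circ\Phi=C_v\,e^{\mu_v}\,C_v^{-1}.
\end{equation}
Put $\tilde\Phi(M)=C(M)^{-1}\cdot\Phi(M)$. Then $W_v\circ\tilde\Phi=e^{\mu_v}$.

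Let $\psi$ be an endomorphism of $\tilde\Phi M$. It commutes with all $T_a$. As covectors at $\tilde\Phi M$, we therefore have
\[
\sum_v\tr(\psi W_v^{-1}dW_v)=\sum_a\epsilon(a)\tr\big(\psi\,(1+x_{\bar a}x_a)^{-1}d(x_{\bar a}x_a)\big)=0 .
\]
Here the terms for $a$ and $\bar a$ cancel, by cyclicity of the trace and the identity $x_a(1+x_{\bar a}x_a)^{-1}=(1+x_ax_{\bar a})^{-1}x_a$.

Pull this back by $\tilde\Phi$. The exponential is injective on $\Sigma_v$, so $\mu_v(M)$ is a polynomial in $e^{\mu_v(M)}$ and commutes with $\psi$. Hence $\tr(\psi e^{-\mu_v}de^{\mu_v})=\tr(\psi\,d\mu_v)$ at $M$, and
\[
0=\sum_v\tr(\psi\,d\mu_v)=\sum_a\epsilon(a)\tr\big((\psi x_{\bar a}-x_{\bar a}\psi)\,dx_a\big).
\]
Since $U$ is open in $\Rep(Q,\vec d)$, this says that $\psi\in\End(M)$.

We have shown that $\dim\End(\Phi M)=\dim\End(\tilde\Phi M)\le\dim\End(M)$. Every endomorphism of $M$ is one of $\Phi M$, so the two algebras coincide. Applying this to $M\oplus N$ proves (1).

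If $\Phi M=\Phi N$, then the identity is a morphism from $M$ to $N$, so $M=N$. An injective holomorphic map between open subsets of the same vector space is biholomorphic onto an open set. The matrix exponential is biholomorphic on the matrices with spectrum in $\Sigma_v$, so \eqref{eq:conj} gives the rest of (2).

On the level set, differentiating \eqref{eq:conj} gives $dW_v\circ d\Phi=e^{\lambda_v}\operatorname{Ad}(C_v)\circ d\mu_v$ for $v\in I$. By equivariance, $d\Phi$ also intertwines the infinitesimal gauge actions. At $M\oplus N$, the three isomorphisms $\mathrm{id}$, $d\Phi$ and $e^{\lambda_v}\operatorname{Ad}(C_v)$ commute with the torus that rescales $N$. They therefore preserve the $\Hom(M,N)$-blocks, which proves (3).
\end{proof}

\subsection{Framed moduli spaces}
Let $\mathfrak M$ be the quotient by $\GL(\vec v)$ of the stable solutions of $\mu_v=\lambda_v$ in rank $(\vec v,\vec w)$.

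\begin{cor}\label{cor:nak}
Let $\mathfrak M'\subset\mathfrak M$ be a relatively compact open subset.
\begin{enumerate}
\item Frame the $v$-th sphere by one fiber of rank $w_v$. For large $R$, the change $\Phi$ maps $\mathfrak M'$ holomorphically to the stack of framed branes with parameter $e^\lambda$. This map is an open embedding on the subset where the spectrum of each $j_vi_v$ lies in a given open horizontal strip of height $2\pi$.
\item Frame the $v$-th sphere by $w_v$ fibers of rank one. Then all of $\mathfrak M'$ embeds openly in the stack of framed branes with parameter $e^\lambda$.
\end{enumerate}
Both embeddings identify monads with Floer complexes.
\end{cor}

\begin{proof}
The images of the invariant open sets $U_R$ exhaust $\mathfrak M$, so one of them contains $\mathfrak M'$. The moment map at a framing vertex is $-j_vi_v$. Thus (1) follows from Corollary \ref{cor:functor} and Theorem \ref{thm:embed}.

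For (2) we use Crawley-Boevey's device of merging the framing vertices. Consider the graph with one extra vertex $\infty$, of rank one, joined to each $v$ by $w_v$ edges. It has the same representation space and the same functions $\mu_v,W_v$ for $v\in I$ as the graph with $w_v$ separate fibers. Its functions $\mu_v$ are those that define $\mathfrak M$.

The traces of all the moment maps sum to zero, so $\mu_\infty=-\lambda\cdot\vec v$ is constant on the level set. Choose $\Sigma_\infty$ to contain this constant. Then $U$ and $U_R$ have the same intersection with the level set, and Theorem \ref{thm:embed} applies.
\end{proof}

\section{Obstructions to global convergence}

The domain used in \cite{HLT24} restricts the products $x_{\bar a}x_a$. Its gauge-invariant complex analog is the unbounded tube
\[
\cT_r:=\{M\in\Rep(Q,\vec d):\text{every }x_{\bar a}x_a\text{ has spectral radius}<r\}.
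\]
We say that $\Phi$ \emph{converges on $\cT_r$} if, in every dimension, the series $\Phi(x_a)$ and $\Phi(T_a^{\pm1})$, summed by length, converge locally uniformly on $\cT_r\cap\{\mu_v=0\}_{v\in I}$. The case $r=\infty$ is convergence on the whole zero level.

\subsection{The optimal spectral bound}
\begin{prop}[after \cite{CB13}]\label{prop:CB}
For every graph and framing, some homogeneous normalizing change converges on $\cT_\pi$.
\end{prop}

\begin{proof}
Take \eqref{eq:ode} with $\xi=0$. Let $g_a$ be the value at $z_0$ of the solution $H(z-p_a)\,(z-p_a)^{r_a/\varpi}$ of Lemma \ref{lem:frob}, continued along the chosen path. Put $\Phi(x_a)=g_{\bar a}X_a^0g_a^{-1}$. By \eqref{eq:node}, $\Phi(T_a)=g_ae^{r_a}g_a^{-1}$ is the monodromy around $p_a$. So $\Phi$ is normalizing by \eqref{eq:infty}.

On $\cT_\pi$ every $r_a$ is non-resonant. Hence the same formulas define holomorphic functions there, and their Taylor series are the formal ones. The domain $\cT_\pi$ is stable under scalars of modulus at most one, so these series, summed by degree, converge locally uniformly on it.
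\end{proof}

\begin{thm}\label{thm:sharp}
Let $D$ be connected and contain a cycle. Suppose that a homogeneous normalizing change converges on $\cT_r$.
\begin{enumerate}
\item If $D$ is not a cycle, then $r\le\pi$.
\item If $D$ is a cycle and $\bF\neq\emptyset$, then $r\le4$.
\end{enumerate}
\end{thm}

\begin{proof}
We only use that $\Phi$ is homogeneous, converges on $\cT_r$, and maps the zero level into $\{W_v=1\}_{v\in I}$.

\emph{Reduction to a cycle with one pendant edge.} These three properties pass to subgraphs, since every path in $\Phi(x_b)$ contains $x_b$. They pass to finite covers, by lifting paths and pushing representations forward.

They also survive reversing the orientation of an edge. Indeed, the substitution $\sigma:x_{\bar a}\mapsto-(1+x_{\bar a}x_a)^{-1}x_{\bar a}$ inverts both $1+x_{\bar a}x_a$ and $1+x_ax_{\bar a}$. If $\sigma_0$ is its linear part, we may replace $\Phi$ by $\sigma_0\circ\Phi\circ\sigma$.

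Choose a simple cycle in $D$, and a further edge $b$ of $D^\fr$ that meets it. In case (1), take $b$ in $D$. In the double cover whose sheets are exchanged along $b$, one lift of the cycle and one lift of $b$ form a cycle with a pendant edge.

So we may assume that the arrows are $x_k:k\to k+1$ and $y_k:k+1\to k$ for $k\in\Z/(n+1)$, together with $j:0\to u$ and $i:u\to0$. The additive relations are
\[
x_{k-1}y_{k-1}=y_kx_k\quad(k\ne0),\qquad x_ny_n=y_0x_0+ij .
\]
Denote images under $\Phi$ by tildes, and put $P=\tilde y_0\tilde x_0$. The multiplicative relations are
\[
\tilde x_{k-1}\tilde y_{k-1}=\tilde y_k\tilde x_k\quad(k\neq0),\qquad
1+\tilde x_n\tilde y_n=(1+\tilde\imath\tilde\jmath)(1+P),
\]
where the last two factors may occur in the other order. In case (1) we also have the relations $ji=0$ and $\tilde\jmath\tilde\imath=0$ at $u$. For $K=\tilde x_n\cdots\tilde x_0$, the relations at $k\ne0$ give $\tilde x_n\tilde y_nK=KP$.

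\emph{Rank one.} Take scalars with $x_ky_k=z$ for all $k$, and with $i=0$ or $j=0$. By homogeneity,
\[
P=f(z),\qquad K=\kappa(z)\,x_n\cdots x_0,\qquad \tilde\imath=\alpha(z)\,i,\qquad\tilde\jmath=\beta(z)\,j
\]
for holomorphic functions on $|z|<r$. They satisfy $f(z)=z+O(z^2)$ and $\kappa(0)=\alpha(0)=\beta(0)=1$. Since $(1+P)^{-1}$ converges, $f$ omits the value $-1$.

\emph{Triangular representations.} Place $\C^2$ at each vertex of the cycle, and $\C$ at $u$. Let $Z$ and $G$ be upper triangular, with $G$ invertible. Let $z=Z_{11}$ and $z'=Z_{22}$ have modulus less than $r$. Then $GZG^{-1}-Z=cE_{12}$, where $E_{12}$ is the matrix unit and
\begin{equation}\label{eq:add}
(G_{11}-G_{22})Z_{12}-G_{12}(z-z')=c\,G_{22}.
\end{equation}
Put $x_k=1$ and $y_k=Z$ for $k<n$, and put
\[
x_n=G,\qquad y_n=ZG^{-1},\qquad i=\tbinom10,\qquad j=(0\ \ c).
\]
This is a point of the zero level in $\cT_r$, and it has $ji=0$.

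Any path that visits $u$ twice acts by zero. Hence $P$ and $K$ are upper triangular, with diagonals $(f(z),f(z'))$ and $(\kappa(z)G_{11},\kappa(z')G_{22})$, and $\tilde\imath\tilde\jmath=\alpha(z)\beta(z')\,cE_{12}$. The upper right entry of $KP-PK=(\tilde x_n\tilde y_n-P)K$ reads
\begin{equation}\label{eq:mult}
(K_{11}-K_{22})P_{12}-K_{12}\big(f(z)-f(z')\big)=c\,\alpha(z)\beta(z')\big(1+f(z^*)\big)K_{22},
\end{equation}
where $z^*$ is $z$ or $z'$, depending on the order of the factors.

\emph{The function $f$ is injective.} Suppose that $f(z)=f(z')$ with $z\ne z'$. The map $f$ is open and the zeros of $\alpha\beta\kappa$ are discrete. So we may move $z$ and $z'$ slightly and assume that $\alpha\beta\kappa$ is nonzero at both.

Take $Z$ diagonal, $G_{11}=\kappa(z')$, $G_{22}=\kappa(z)$ and $G_{12}=1$. Then $c\ne0$ by \eqref{eq:add}. The left side of \eqref{eq:mult} vanishes and the right side does not, a contradiction. Thus $f$ is injective and omits $-1$. Koebe's one-quarter theorem gives $r\le4$, which proves (2).

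\emph{A differential equation for $f$.} Take $Z=z+E_{12}$ and $G=\operatorname{diag}(h,1)$, so that $c=h-1$. For $h\ne1$ and $\kappa(z)\ne0$, equation \eqref{eq:mult} gives $P_{12}=\alpha(z)\beta(z)(1+f(z))$. At $h=1$ we have $P=f(Z)$, so $P_{12}=f'(z)$. By continuity,
\begin{equation}\label{eq:f}
f'=\alpha\beta\,(1+f).
\end{equation}

\emph{The relation at $u$.} In case (1), place $\C^2$ at every vertex and take
\[
x_k=1,\qquad y_k=\begin{pmatrix}z&0\\0&0\end{pmatrix},\qquad i=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad j=\begin{pmatrix}0&0\\1&-1\end{pmatrix}.
\]
Then $ij=ji=0$. Hence $\tilde\imath=\operatorname{diag}(\alpha(z),1)\,i$ and $\tilde\jmath=j\operatorname{diag}(\beta(z),1)$. The relation $\tilde\jmath\tilde\imath=0$ forces $\alpha\beta=1$. By \eqref{eq:f}, $f(z)=e^z-1$. This function is injective on $|z|<r$ only if $r\le\pi$.
\end{proof}

This does not conflict with Theorem \ref{thm:main}. The matrix $G$ used to prove injectivity depends on $\Phi$, and the resulting representation need not lie in $U_R$.

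\subsection{Failure of global embedding}
\begin{thm}\label{thm:noglobal}
Let $D$ be connected with at least one edge, and with one framing fiber at each vertex. No homogeneous normalizing change converges on the whole zero level and is injective on all the Nakajima quiver varieties.
\end{thm}

\begin{proof}
If $D$ contains a cycle, convergence fails by Theorem \ref{thm:sharp}. Otherwise restrict to one edge $a$ and the framings at its two ends, with all four ranks equal to one.

On the zero level, $z=x_{\bar a}x_a$ determines the products along the other two edges. The same holds for the multiplicative relations. The graph is a tree, so on either side the solutions with a given nonzero value of $x_{\bar a}x_a$ form a single orbit of $(\C^\times)^4$.

The value of $\Phi(x_{\bar a}x_a)$ is an entire function $f(z)=z+O(z^2)$ that omits $-1$. It is not affine, so it is not injective. Choose $z\ne z'$ with $f(z)=f(z')\ne0$, and solutions $M,M'$ with these values of $x_{\bar a}x_a$. By equivariance, $\Phi(M)=\Phi(gM')$ for some $g\in(\C^\times)^4$. All arrows of $M$ and $gM'$ are nonzero, so both are stable for every stability parameter. They are distinct points of the quiver variety, since $z\ne z'$.
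\end{proof}

\section{Algebraic coordinate changes and affine ADE graphs}

In this section $D$ is connected and $\bF=\emptyset$. Let $\Pi=\C Q/(\mu_v)$, and let $\widehat\Pi$ be its length completion.

A \emph{proper system} is a finite system $y_k=p_k(y)$, where each $p_k$ is a noncommutative polynomial in the $e_v$, $x_a$ and $y_l$, and each of its monomials contains an arrow or at least two unknowns. Iteration gives a unique solution in $\hQ$ without constant terms. Following Chomsky and Sch\"utzenberger, a series is \emph{algebraic} if it is a polynomial in the $e_v$, $x_a$ and the components of such a solution. Polynomials and rational series are algebraic.

\begin{thm}\label{thm:alg}
There is a normalizing coordinate change with all $\Phi(x_a)$ algebraic if and only if $D$ is of ADE or affine ADE type.
\end{thm}

\begin{proof}
Suppose first that $D$ is of ADE or affine ADE type. Then $\Pi$ is a finite module over a polynomial ring $S=\C[z_1,\dots,z_m]$, acting through central homogeneous elements of positive degree. In type ADE this holds because $\Pi$ is finite-dimensional. In the affine case it follows from the Morita equivalence with a skew group algebra $\C[x,y]\rtimes G$ \cite{CBH98}. Hence $\widehat\Pi=\Pi\otimes_S\widehat S$, where $\widehat S=\C[[z_1,\dots,z_m]]$.

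We look for solutions of the multiplicative relations of the form
\[
X_a=x_a+\sum_lf_{a,l}\,p_{a,l},
\]
where the $p_{a,l}$ are paths that generate $e_{h(a)}\Pi_{\ge2}e_{t(a)}$ over $S$. Introduce further unknowns for the inverses of $1+X_{\bar a}X_a$, and use a finite presentation of the $S$-module $\Pi$. The relations then become a finite system of polynomial equations over $S$, in the $f_{a,l}$ and auxiliary unknowns.

This system has a solution in $\widehat S$ by Corollary \ref{cor:functor}. By Artin approximation \cite[Theorem 1.10]{Art69}, it has one in the henselization of $S$ at the origin.

The finitely many $f_{a,l}$ of this solution lie in one \'etale neighborhood. Present it by as many equations as variables, with invertible Jacobian. After a translation and a linear combination, the equations take the form $y=p(z,y)$, where $p$ has no constant term and no term linear in $y$ alone. Lift the $z_k$ to $\C Q$ and order each monomial arbitrarily. This gives a proper system, and by uniqueness its solution maps to the commutative solution in $\widehat\Pi$.

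So the $f_{a,l}$ lift to algebraic series $\tilde f_{a,l}$. Put $\Phi(x_a)=x_a+\sum_le_{h(a)}\tilde f_{a,l}p_{a,l}$. Then $\Phi(W_v)-e_v$ lies in the closed ideal generated by the $\mu_w$, and its lowest term is $\mu_v$. By successive approximation in length, these elements generate that closed ideal. Hence $\Phi$ is normalizing.

Now suppose that $D$ is neither ADE nor affine ADE. We use two facts about the integral form $\Pi_\Z$.
\begin{itemize}
\item It is a free abelian group, since its Hilbert series is the same over every field \cite{EE07}.
\item For each prime $p$, the cyclic word $\frac1p[\mu^p]$ is integral. The $p$-primary torsion of $\Pi_\Z/[\Pi_\Z,\Pi_\Z]$ in length $2p$ is $\Z/p$, and is generated by this class \cite[Theorem 1.1.4]{Sch16}.
\end{itemize}

Let $\Phi$ be algebraic and normalizing. Its coefficients lie in a finitely generated subring $A_0\subset\C$, namely the one generated by the coefficients of the defining polynomials. Residue fields of $A_0$ are finite, so some prime $p$ is not invertible in $A_0$. Put $A=A_0\otimes\Z_{(p)}$. Then $A/pA\neq0$.

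The series $w=\sum_v(\Phi(W_v)-e_v)$ has coefficients in $A$ and lowest term $\mu$. It vanishes in $\widehat\Pi$. By the first fact, its components lie in the ideal $(\mu)\subset AQ$. By \eqref{eq:trace}, $\log(1+w)\equiv0$. In length $2p$, this is the identity of cyclic words
\[
\frac{(-1)^p}{p}[\mu^p]=\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k}\,[w^k]_{2p}.
\]
The denominators on the right are units of $A$. So $\frac1p[\mu^p]$ vanishes in $(\Pi_\Z/[\Pi_\Z,\Pi_\Z])\otimes A$. By the second fact, it generates a direct summand isomorphic to $A/pA\neq0$. This is a contradiction.
\end{proof}

\begin{rem}
Killing the framing vertices turns a normalizing change for $\bL^\fr$ into one for $\bL$. Hence, outside the ADE and affine ADE types, the convergent changes of Theorem \ref{thm:main} are necessarily transcendental for every framing.
\end{rem}

\end{document}
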